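\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gmin}{g^{\min}}
\newcommand{\gmax}{g^{\max}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\title{Fisher Information, Convex State Spaces,\\ and a Characterization of Jordan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
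\maketitle

\begin{abstract}
Every finite-dimensional compact convex set, regarded as a space of states, carries a smallest and a largest monotone extension of the Fisher--Rao metric. The smallest one is the Fisher information of the best measurement. In general, both are only Finsler metrics. We prove that either of them is Riemannian if and only if the convex set is the state space of a formally real Jordan algebra. In fact, it suffices that one of them satisfies the parallelogram law on a set of states of positive measure. No symmetry, spectral decomposition or boundary regularity is assumed. The smallest metric is then the one that Ciaglia, Jost and Schwachh\"ofer obtained from the Jordan product by a coadjoint orbit-like construction, so their construction accounts for all cases in which the optimal Fisher information is Riemannian. Imposing the same condition on a locally tomographic composite of two copies of the system characterizes the state spaces of complex $C^*$-algebras.

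\medskip\noindent
{\em 2020 Mathematics Subject Classification:} 17C20; 53B12; 52A20; 81P16
\end{abstract}

\section{Introduction}\label{sec:intro}

Information geometry began with the observation that statistical distinguishability is measured by a Riemannian metric \cite{Rao}. On a probability simplex this is the Fisher--Rao metric, which \v{C}encov characterized by its behaviour under Markov maps \cite{Cencov}. On quantum states, Petz found a whole family of monotone Riemannian metrics \cite{Petz}, the smallest of which is the Bures--Helstrom metric \cite{Helstrom}. Both classifications take for granted that the metric comes from an inner product.

Ciaglia, Jost and Schwachh\"ofer \cite{CJS} traced the Fisher--Rao and Bures--Helstrom metrics back to a common algebraic origin. Let $\Jcal$ be a formally real Jordan algebra \cite{JvNW}, with product $\{\cdot,\cdot\}$ and multiplication operators $l_a$. In analogy with the symplectic form on a coadjoint orbit, they define
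\begin{equation}\label{eq:CJS}
\Gcal_\xi(l_a^\ast\xi,l_b^\ast\xi):=\xi(\{a,b\}),\qquad a,b\in\Jcal,\quad \xi\in\Jcal^\star .
\end{equation}
They show that $\Gcal$ is Riemannian on the orbits of positive functionals, and that it gives the two metrics above for $\Jcal=\R^m$ and $\Jcal=M_m^{\rm sa}(\C)$. Thus a Jordan product is sufficient for a Riemannian information geometry. The purpose of the present work is to show that it is also necessary.

To formulate this, we need a notion of Fisher information that does not refer to an algebra. Let $K$ be any finite-dimensional compact convex set. We write it as the base
\[
K=\{\xi\in C\mid u(\xi)=1\}
\]
of a proper cone $C$ in a real vector space $V$, where $u$ is an interior point of the dual cone $C^\star$. A {\em measurement} is a finite family of nonzero $e_i\in C^\star$ with sum $u$. It assigns the probabilities $e_i(\xi)$ to the state $\xi$. For $\xi\in\Int C$ and $v\in V$, we let
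\begin{align}
\gmin_\xi(v)&:=\sup\bigg\{\sum_i\frac{e_i(v)^2}{e_i(\xi)}\ \bigg|\ e_i\in C^\star\setminus\{0\},\ \sum_ie_i=u\bigg\},\label{eq:gmin}\\
\gmax_\xi(v)&:=\inf\bigg\{\sum_jx_j^2\,u(\xi_j)\ \bigg|\ \xi_j\in C\setminus\{0\},\ x_j\in\R,\ \sum_j\xi_j=\xi,\ \sum_jx_j\xi_j=v\bigg\}.\label{eq:gmax}
\end{align}
For $\xi\in K$ and $v$ tangent to $K$, the first is the largest Fisher information that a measurement can extract from the family $\xi+tv$ at $t=0$. It determines the Cram\'er--Rao bound for this family, and it is the infinitesimal form of Wootters' statistical distance \cite{Wootters}. The second is the smallest Fisher information of a classical family from which $\xi+tv$ can be prepared.

Both quantities are non-increasing under affine maps of state spaces and agree with the Fisher--Rao metric on simplices. By their definition, every other quantity with these two properties lies between them. This point of view is due to Matsumoto \cite{Mat05,Mat10a,Mat10b}.

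A supremum of quadratic forms has no reason to be a quadratic form. In quantum theory, $\gmin$ nevertheless is the Bures--Helstrom metric \cite{BC}, and $\gmax$ is the metric of the right logarithmic derivative \cite{Mat05}. On spaces of classical channels, on the other hand, Matsumoto found that the extremal monotone metrics do not come from inner products, and he pointed out the bearing of this on the axioms of \v{C}encov and Petz \cite{Mat10a}. We determine all convex sets on which they do.

\begin{TheoremA}[cf.\ Theorem \ref{thm:main}]
For a finite-dimensional compact convex set $K$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $K$ is affinely isomorphic to the state space of a formally real Jordan algebra,
\item[$(2)$] $\gmin$ is a Riemannian metric on the interior of $K$,
\item[$(3)$] $\gmax$ is a Riemannian metric on the interior of $K$,
\item[$(4)$] the interior states $\xi$ at which $\gmin_\xi$ or $\gmax_\xi$ is a quadratic form make up a set of positive Lebesgue measure in $K$.
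\end{enumerate}
In this case, $\gmin$ is the metric $\Gcal$ of equation \eqref{eq:CJS}.
\end{TheoremA}

By the classification in \cite{JvNW}, the sets in (1) are the direct convex sums of Euclidean balls, of spaces of real, complex or quaternionic density matrices, and of the space of $3\times3$ octonionic density matrices. Thus the parallelogram law in an arbitrarily small open set of states forces the entire cone to be homogeneous and self-dual. On every other convex set, it fails for both metrics at almost every state. Its validity at a single state is not enough (Section~\ref{sec:examples}). Together with a known dimension count, Theorem~A also characterizes complex quantum theory with superselection rules (Corollary~\ref{cor:complex}).

The proof has an analytic and an algebraic part. By convex duality, each optimal measurement is accompanied by a parabola in $C$ along which it stays optimal. Under condition (4) for $\gmin$, these parabolas satisfy the geodesic equation at a suitable state. The Christoffel symbols at that state then define a commutative product $\bullet$ on $V$ whose squares lie in $C$, and optimal measurements consist of eigenvectors of the dual multiplication operators $l_v^\ast$. For $\gmax$, a similar product is obtained on $V^\star$. This product need not satisfy the Jordan identity, not even for a qubit. However, we show that a linear substitution in its arguments makes it a Jordan product.

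\begin{TheoremB}[cf.\ Theorem \ref{thm:rigidity}]
Let $\bullet$ be a commutative bilinear product on $V$ with an identity element, such that $v\bullet v\in C\setminus\{0\}$ for $v\neq0$. Suppose that, for every $v$, the functional $u$ is a sum of eigenvectors of $l_v^\ast$ lying in $C^\star$. Then there is a $b\in V$ such that $l_b$ is invertible and
\[
\{v,y\}:=\big(l_b^{-1}v\big)\bullet\big(l_b^{-1}y\big)
\]
is a formally real Jordan product whose cone of squares is $C$.
\end{TheoremB}

Here, G\aa rding's theory of hyperbolic polynomials shows that the hypotheses survive the substitution for an open set of elements $b$, with a new functional in place of $u$. Maximizing $\det l_b$ over a section of this set makes the new functional a trace. A certain quartic form is then non-negative, while its Gaussian mean is minus a sum of squares, and the vanishing of these squares yields the Jordan identity.

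Section~\ref{sec:prelim} collects the standard results that we use and the basic properties of the two metrics. The product $\bullet$ is constructed in Section~\ref{sec:products}. In Section~\ref{sec:jordan}, we prove Theorems A and B, treat composite systems and give examples. Section~\ref{sec:discussion} compares the results with earlier characterizations of Jordan algebras.

\section{Preliminary material}\label{sec:prelim}

\subsection{Notational conventions}

Throughout, $V$ is a real vector space of finite dimension $n\ge2$, and we identify $V^{\star\star}$ with $V$. A cone $C\subset V$ is {\em proper} if it is closed and convex, has interior points and contains no line. Then $C^\star$ is proper as well. For $\xi\in\Int C$, every nonzero $e\in C^\star$ satisfies $e(\xi)>0$, and the set $\{e\in C^\star\mid e(\xi)=1\}$ is compact.

Given a bilinear product $\bullet$ on $V$, we write $l_vy:=v\bullet y$ and $l_v^\ast e:=e\circ l_v$. We shall often use that a vector on which a positive semidefinite quadratic form vanishes lies in the kernel of the associated bilinear form.

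\subsection{Jordan algebras and symmetric cones}

A commutative algebra is a {\em Jordan algebra} if $[l_a,l_{a^2}]=0$ for all $a$. A finite-dimensional unital real Jordan algebra is {\em formally real} if it has an inner product for which all $l_a$ are self-adjoint. Its {\em states} are the linear functionals that are non-negative on squares and equal to $1$ on the identity. The following facts can be found in \cite[Chapters III--V]{FK}.

\begin{Proposition}\label{prop:facts}
Let $\Jcal$ be a formally real Jordan algebra.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Every $a\in\Jcal$ has a spectral decomposition $a=\sum_i\lambda_ic_i$, where the $c_i$ are orthogonal primitive idempotents with sum $\one_\Jcal$. Primitive idempotents have trace $1$, and the trace of $\one_\Jcal$ is the rank of $\Jcal$.
\item[$(2)$] The squares form a self-dual proper cone $\overline\Omega_\Jcal$, which every $U_a:=2l_a^2-l_{a^2}$ maps into itself. If $a$ is an interior point, then $U_{a^{1/2}}$ is an automorphism of the cone that maps $\one_\Jcal$ to $a$.
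\item[$(3)$] The extreme rays of $\overline\Omega_\Jcal$ are spanned by the primitive idempotents. Its faces are the cones of squares of the subalgebras $U_c\Jcal$, with $c$ idempotent.
\item[$(4)$] $\Jcal$ is a direct sum of simple ideals, and each primitive idempotent lies in one of them. The primitive idempotents of a simple algebra form a connected set.
\item[$(5)$] A simple algebra of rank $1$ is $\R$. A simple algebra of rank $r\ge2$ has dimension $r+dr(r-1)/2$ for an integer $d\geq1$. Here $d\in\{1,2,4,8\}$ if $r=3$, and $d\in\{1,2,4\}$ if $r\ge4$. If $d=2$, the algebra is $M_r^{\rm sa}(\C)$.
\end{enumerate}
\end{Proposition}

We call a cone {\em symmetric} if it is linearly isomorphic to some $\overline\Omega_\Jcal$. By point (2), the dual of a symmetric cone is symmetric, and each interior point of a symmetric cone is the identity of a formally real Jordan product with that cone of squares. Hence $K$ is affinely isomorphic to a Jordan state space iff $C$ is symmetric, iff $C^\star$ is symmetric.

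\subsection{Hyperbolic polynomials}

A real homogeneous polynomial $P$ is {\em hyperbolic with respect to $y_0$} if $P(y_0)\ne0$ and, for every real vector $y$, all roots of $z\mapsto P(zy_0-y)$ are real.

\begin{Theorem}[G\aa rding \cite{Garding}]\label{thm:garding}
Let $P$ be hyperbolic with respect to $y_0$, and let $y$ lie in the connected component of $y_0$ in $\{P\neq0\}$. Then all roots of $z\mapsto P(zy_0-y)$ are positive, and $P$ is hyperbolic with respect to $y$.
\end{Theorem}

\subsection{The extremal monotone metrics}

It will be useful to let $u$ vary. We therefore denote the right-hand side of equation \eqref{eq:gmin} by $F_C(\xi,u;v)$, or by $F(\xi,u;v)$ if the cone is understood.

\begin{Definition}
Let $\xi\in\Int C$ and $v\in V$. A vector $w\in V$ is a {\em majorant of $(\xi,v)$} if
\[
e(w)\,e(\xi)\ge e(v)^2\qquad\text{for all } e\in C^\star .
\]
\end{Definition}

Every majorant lies in $C$ and satisfies $F(\xi,u;v)\le u(w)$. We call it {\em optimal for $u$} if equality holds. Likewise, a measurement is {\em optimal} if it attains the supremum in equation \eqref{eq:gmin}.

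\begin{Lemma}\label{lem:duality}
Let $\xi\in\Int C$, $u\in\Int C^\star$ and $v\in V$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $F$ is finite, positive for $v\neq0$, jointly convex in $(\xi,v)$, and concave in $u$.
\item[$(2)$] Optimal measurements exist. Every supergradient of $F(\xi,\cdot\,;v)$ at $u$ is an optimal majorant, so that optimal majorants exist as well.
\item[$(3)$] If $(e_i)$ and $w$ are optimal, and $x_i:=e_i(v)/e_i(\xi)$, then
\begin{equation}\label{eq:slack}
e_i(v)=x_i\,e_i(\xi),\qquad e_i(w)=x_i^2\,e_i(\xi)\qquad\text{for all } i.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varphi(e):=e(v)^2/e(\xi)$ for $e\in C^\star\setminus\{0\}$, and $\varphi(0):=0$. The finite sums $\sum_i(e_i,\varphi(e_i))$ form the cone over the convex hull of the compact set $\{(e,\varphi(e))\mid e\in C^\star,\ e(\xi)=1\}$. This is a closed convex cone with compact fibres over $C^\star$, and $F(\xi,u;v)$ is the top of the fibre over $u$. So the supremum is finite and attained, and $F(\xi,\cdot\,;v)$ is a concave, positively homogeneous function on $C^\star$ that dominates $\varphi$. It is convex in $(\xi,v)$ as a supremum of convex functions. If $v\ne0$, then a measurement $(e,u-e)$ with $e(v)\ne0$ shows that $F>0$.

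By homogeneity, a supergradient $w$ at $u$ satisfies $u(w)=F(\xi,u;v)$ and $e(w)\ge F(\xi,e;v)\ge\varphi(e)$ on $C^\star$. This gives (2). In (3), the numbers $e_i(w)-\varphi(e_i)$ are non-negative with sum zero, so they all vanish.
\end{proof}

The largest metric is governed by the same function, with the roles of the two cones interchanged.

\begin{Lemma}\label{lem:legendre}
For $\xi\in\Int C$, the functions $\gmax_\xi$ on $V$ and $F_{C^\star}(u,\xi;\cdot)$ on $V^\star$ are related by
\[
F_{C^\star}(u,\xi;a)=\sup_v\big(2a(v)-\gmax_\xi(v)\big),\qquad
\gmax_\xi(v)=\sup_a\big(2a(v)-F_{C^\star}(u,\xi;a)\big).
\]
In particular, one of them is a quadratic form iff the other one is.
\end{Lemma}

\begin{proof}
The first supremum is that of $\sum_j\big(2x_ja(\xi_j)-x_j^2u(\xi_j)\big)$ over all decompositions $\xi=\sum_j\xi_j$ and all real $x_j$. Maximizing in $x_j$ gives $\sum_ja(\xi_j)^2/u(\xi_j)$, which proves the first formula. The function $\gmax_\xi$ is finite, as we may take $\xi_\pm=\frac12(\xi\pm v/\lambda)$ and $x_\pm=\pm\lambda$ for large $\lambda$. It is convex, since decompositions can be mixed. The second formula now follows by Legendre duality. As both functions are finite, a quadratic form among them is positive definite, and the other function is its dual form.
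\end{proof}

Both $g=\gmin$ and $g=\gmax$ satisfy
\begin{equation}\label{eq:shift}
g_\xi(v+s\xi)=g_\xi(v)+2s\,u(v)+s^2u(\xi),\qquad g_{\lambda\xi}=\lambda^{-1}g_\xi\qquad(s\in\R,\ \lambda>0).
\end{equation}
Hence $g_\xi$ is quadratic on the tangent space $\ker u$ of $K$ iff it is quadratic on $V$, and this depends only on the ray through $\xi$.

\section{Commutative products induced by the Fisher information}\label{sec:products}

In this section, $C$ is an arbitrary proper cone. We shall derive the following structure from the parallelogram law.

\begin{Definition}\label{def:adapted}
Let $u\in\Int C^\star$. A commutative bilinear product $\bullet$ on $V$ with an identity element is {\em adapted to $(C,u)$} if
\begin{enumerate}\itemsep=0pt
\item[(A1)] $v\bullet v\in C\setminus\{0\}$ for all $v\ne0$,
\item[(A2)] for every $v\in V$ there are finitely many nonzero $e_i\in C^\star$ and $x_i\in\R$ with $u=\sum_ie_i$ and $l_v^\ast e_i=x_ie_i$.
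\end{enumerate}
We call $(e_i,x_i)$ a {\em resolution of $v$}. By grouping terms, we always take the $x_i$ to be distinct.
\end{Definition}

\begin{Lemma}\label{lem:product}
Let $\xi\in\Int C$ and $u\in\Int C^\star$. Suppose that $\bullet$ is a commutative bilinear product on $V$ such that, for all $v$, the vector $v\bullet v$ is a majorant of $(\xi,v)$ that is optimal for $u$. Then $\bullet$ has the identity $\xi$ and is adapted to $(C,u)$.
\end{Lemma}

\begin{proof}
Condition (A1) holds since majorants lie in $C$ and $u(v\bullet v)=F(\xi,u;v)>0$ for $v\neq0$. For each nonzero $e\in C^\star$, the bilinear form
\[
B_e(v,y):=e(v\bullet y)-\frac{e(v)e(y)}{e(\xi)}
\]
is positive semidefinite. In particular, $\xi\bullet\xi-\xi\in C$. As $u(\xi\bullet\xi)=F(\xi,u;\xi)=u(\xi)$, this vector is zero. Thus $B_e(\xi,\xi)=0$, whence $B_e(\xi,\cdot)=0$ for all $e$. This says that $\xi$ is the identity.

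If $(e_i)$ is an optimal measurement for $v$, then $B_{e_i}(v,v)=0$ by equation \eqref{eq:slack}. Hence $B_{e_i}(v,\cdot)=0$, that is, $l_v^\ast e_i=x_ie_i$.
\end{proof}

We use Lebesgue's density theorem and Alexandrov's theorem, according to which a convex function has a second-order Taylor expansion at almost every point \cite{EG}.

\begin{Proposition}\label{prop:analytic}
Suppose that one of the following holds:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] for some fixed $\xi\in\Int C$, the function $F(\xi,u;\cdot)$ is a quadratic form for all $u$ in a set $Z\subset\Int C^\star$ of positive measure,
\item[$(b)$] for some fixed $u\in\Int C^\star$, the function $F(\xi,u;\cdot)$ is a quadratic form for all $\xi$ in a set $Z\subset\Int C$ of positive measure.
\end{enumerate}
Then $V$ carries a product adapted to $(C,u)$ for some $u\in\Int C^\star$.
\end{Proposition}

\begin{proof}
Fix a basis $(\varepsilon_j)$ of $V$, and define a symmetric bilinear form $\beta$, depending on $\xi$ and $u$, by
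\[
\beta(\varepsilon_j,\varepsilon_k):=\tfrac14\big(F(\xi,u;\varepsilon_j+\varepsilon_k)-F(\xi,u;\varepsilon_j-\varepsilon_k)\big).
\]
As functions of the variable that is not fixed, its entries are differences of convex functions. On $Z$, we have $F(\xi,u;v)=\beta(v,v)$ for all $v$.

$(a)$ Choose a density point $u\in Z$ of $Z$ at which $\beta$ is differentiable. For each $v$, the function $F(\xi,\cdot\,;v)-\beta(v,v)$ is locally Lipschitz and vanishes on $Z$. Since $\operatorname{dist}(u',Z)=o(|u'-u|)$, it has derivative zero at $u$. Thus $F(\xi,\cdot\,;v)$ is differentiable at $u$, and its differential is
\[
v\bullet v:=(d_u\beta)(v,v)\in V^{\star\star}=V .
\]
This vector is quadratic in $v$, and it is an optimal majorant by Lemma~\ref{lem:duality}. So Lemma~\ref{lem:product} applies.

$(b)$ We omit $u$ from the notation. By the theorems of Alexandrov and Fubini, there is a density point $\xi\in Z$ of $Z$ such that $\beta$ has a second-order expansion at $\xi$, and $F$ has a second-order expansion at $(\xi,v)$ for almost every $v$. Fix such a $v$. The function $F(\xi';v')-\beta_{\xi'}(v',v')$ vanishes on $Z\times V$, which has density one at $(\xi,v)$. Its second-order Taylor polynomial at this point is therefore zero, for otherwise its lowest nonzero homogeneous term would keep the function from vanishing on a truncated open cone with vertex $(\xi,v)$.

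Let $(e_i)$ and $w$ be optimal for $(\xi,v)$, and put
\[
\xi_t:=\xi+2tv+t^2w,\qquad v_t:=v+tw .
\]
For small $|t|$ we have $\xi_t\in\Int C$, and equation \eqref{eq:slack} gives
\begin{equation}\label{eq:parabola}
e_i(\xi_t)=(1+tx_i)^2e_i(\xi),\qquad e_i(v_t)=x_i(1+tx_i)e_i(\xi).
\end{equation}
Hence $\sum_ie_i(v_t)^2/e_i(\xi_t)=u(w)$. Moreover, $w$ is a majorant of $(\xi_t,v_t)$, because $e(w)e(\xi_t)-e(v_t)^2$ does not depend on $t$. Consequently, the non-negative function
\[
D(\xi',v'):=F(\xi';v')-\sum_i\frac{e_i(v')^2}{e_i(\xi')}
\]
vanishes along the curve $(\xi_t,v_t)$. So its first derivative at $(\xi,v)$ is zero, and the tangent vector $(2v,w)$ lies in the kernel of its positive semidefinite Hessian. In computing these derivatives, we may replace $F(\xi';v')$ by $\beta_{\xi'}(v',v')$.

Let $\partial_y\beta$ be the derivative of $\beta$ at $\xi$ in the direction $y\in V$. The first derivative of $D$ in the direction $(y,0)$ yields
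\[
(\partial_y\beta)(v,v)+\sum_ix_i^2e_i(y)=0 .
\]
By equation \eqref{eq:parabola}, pairing $(2v,w)$ with $(0,y)$ in the Hessian yields
\[
0=\frac{d}{dt}\bigg|_{t=0}\bigg(\beta_{\xi_t}(v_t,y)-\sum_i\frac{x_i\,e_i(y)}{1+tx_i}\bigg)
=2(\partial_v\beta)(v,y)+\beta_\xi(w,y)+\sum_ix_i^2e_i(y).
\]
Subtracting, we arrive at the geodesic equation
\begin{equation}\label{eq:geodesic}
\beta_\xi(w,y)=(\partial_y\beta)(v,v)-2(\partial_v\beta)(v,y)\qquad\text{for all } y\in V.
\end{equation}
As $\beta_\xi$ is positive definite, equation \eqref{eq:geodesic} has a unique solution $w=:v\bullet v$ for every $v\in V$, and this solution is quadratic in $v$. We have shown that it is an optimal majorant for almost every $v$. By continuity this holds for all $v$, and Lemma~\ref{lem:product} applies.
\end{proof}

\section{Adapted products and Jordan algebras}\label{sec:jordan}

In Sections~\ref{sec:isotopy} and~\ref{sec:tracial}, we let $\bullet$ be a product adapted to $(C,u)$, with identity $\one$. The map $v\mapsto v\bullet v$ takes values in $C$ and has derivative $2\,\mathrm{id}$ at $\one$, so that $\one\in\Int C$. We rescale $u$ so that $u(\one)=1$. By (A1),
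\[
(v,y):=u(v\bullet y)
\]
is an inner product on $V$.

\subsection{Isotopes and the trace condition}\label{sec:isotopy}

Let $\mathcal U$ be the connected component of $\one$ in $\{b\in V\mid\det l_b\ne0\}$, and consider the rational map
\[
R(b):=(l_b^\ast)^{-1}u\in V^\star .
\]
The next lemma says that (A2) remains true when $\one$ is replaced by any $b\in\mathcal U$ and $u$ by $R(b)$.

\begin{Lemma}\label{lem:move}
Let $b\in\mathcal U$. Then the following hold:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $l_b^\ast u\in C^\star$ and $R(b)\in\Int C^\star$,
\item[$(2)$] for every $v\in V$ there are finitely many nonzero $e_i'\in C^\star$ and $x_i'\in\R$ with $R(b)=\sum_ie_i'$ and $l_v^\ast e_i'=x_i'\,l_b^\ast e_i'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\omega\in\Int C$. The rational function $r(y):=R(y)(\omega)$ is homogeneous of degree $-1$, and $r(\one)=u(\omega)>0$. Write $r=q/p$ with coprime real homogeneous polynomials. Then $\deg p=\deg q+1$, and $p$ divides $\det l_y$, so that $p$ has no zero in $\mathcal U$. If $(e_i,x_i)$ is a resolution of $v$, then $l_{z\one-v}^\ast\sum_ie_i/(z-x_i)=u$. Therefore,
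\begin{equation}\label{eq:resolvent}
q(z\one-v)=p(z\one-v)\sum_i\frac{e_i(\omega)}{z-x_i},\qquad\text{with } e_i(\omega)>0 .
\end{equation}

We claim that the homogeneous polynomial
\[
P(y,s):=p(y)-s\,q(y),\qquad (y,s)\in V\times\R,
\]
is hyperbolic with respect to $(\one,0)$. As $p$ and $q$ are coprime, the resultant in $z$ of $p(z\one-v)$ and $q(z\one-v)$ is a nonzero polynomial in $v$. Take a real $v$ at which it does not vanish, and suppose that $P(z\one-v,s)=0$ with $s$ real and $z$ not real. Then $q(z\one-v)\neq0$, and equation \eqref{eq:resolvent} gives $s\sum_ie_i(\omega)/(z-x_i)=1$. This is impossible, since the sum is not real. Thus $z\mapsto P(z\one-v,s)$ has only real roots for a dense set of $(v,s)$. Its leading coefficient is the constant $p(\one)\ne0$, so the claim follows from the continuity of roots.

The connected set $\mathcal U\times\{0\}$ contains $(\one,0)$ and no zero of $P$. Hence Theorem~\ref{thm:garding} applies to $(b,0)$.

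(1) Let $(e_i,x_i)$ be a resolution of $b$. By equation \eqref{eq:resolvent}, each $x_i$ is a root of $p(z\one-b)=P(z\one-b,0)$, and is therefore positive. Thus $l_b^\ast u=\sum_ix_ie_i\in C^\star$. Also, $R(b)=\sum_ie_i/x_i$ lies in $u/\max_ix_i+C^\star\subset\Int C^\star$.

(2) Let $f(z):=r(zb-v)$. Since $P$ is hyperbolic with respect to $(b,0)$, we have $p(zb-v)\ne s\,q(zb-v)$ for all real $s$ and non-real $z$. So $f$ has no pole and takes no nonzero real value off the real axis. At infinity, $f(z)=r(b)/z+O(z^{-2})$, where $r(b)>0$ by (1). In particular, $f$ is an open map, so it does not vanish off the real axis either. It follows that $\operatorname{Im}f<0$ on the upper half-plane. A real rational function with this property has only real, simple poles, with positive residues.

This holds for all $\omega\in\Int C$, and these vectors span $V$. Hence the $V^\star$-valued rational function $R(zb-v)=R(b)/z+O(z^{-2})$ has only real, simple poles $x_i'$, with residues $e_i'\in C^\star$. That is,
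\[
R(zb-v)=\sum_i\frac{e_i'}{z-x_i'},\qquad \sum_ie_i'=R(b).
\]
Taking the residue at $x_i'$ in the identity $(z\,l_b^\ast-l_v^\ast)R(zb-v)=u$ gives $l_v^\ast e_i'=x_i'\,l_b^\ast e_i'$.
\end{proof}

For $b\in\mathcal U$, we define the isotope
\[
v\bullet_by:=\big(l_b^{-1}v\big)\bullet\big(l_b^{-1}y\big),
\]
and we denote its multiplication operators by $L_v$.

\begin{Proposition}\label{prop:isotope}
For every $b\in\mathcal U$, the product $\bullet_b$ has the identity $b\bullet b$ and is adapted to $(C,R(b))$. Moreover, $b$ can be chosen such that
\[
\tr L_v=n\,R(b)(v)\qquad\text{for all } v\in V .
\]
\end{Proposition}

\begin{proof}
We have $L_v=l_{\tilde v}\,l_b^{-1}$ with $\tilde v:=l_b^{-1}v$, so that $L_{b\bullet b}=\mathrm{id}$. Condition (A1) is clear. Applying Lemma~\ref{lem:move}(2) to $\tilde v$ gives $R(b)=\sum_ie_i'$ with
\[
L_v^\ast e_i'=(l_b^\ast)^{-1}l_{\tilde v}^\ast e_i'=x_i'e_i',
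\]
which is (A2).

The map $b\mapsto l_b^\ast u=(b,\cdot)$ is a linear isomorphism. By Lemma~\ref{lem:move}(1), it takes $\mathcal U_1:=\{b\in\mathcal U\mid u(b)=1\}$ into the compact set $\{e\in C^\star\mid e(\one)=1\}$, so $\mathcal U_1$ is bounded. The polynomial $\det l_b$ is positive on $\mathcal U$ and vanishes on $\partial\mathcal U$. It therefore attains its maximum over $\mathcal U_1$ at some $b\in\mathcal U_1$. There, $\tr\big(l_yl_b^{-1}\big)=\lambda\,u(y)$ for all $y$ and some multiplier $\lambda$, and $y=b$ shows that $\lambda=n$. Thus $\tr L_v=n\,u\big(l_b^{-1}v\big)=n\,R(b)(v)$.
\end{proof}

\subsection{The Jordan identity}\label{sec:tracial}

Let $l_v^{\mathsf T}$ be the adjoint of $l_v$ with respect to $(\cdot,\cdot)$.

\begin{Lemma}\label{lem:quartic}
For all $v\in V$, we have $h(v):=\big(l_v^{\mathsf T}v,\ l_vv-l_v^{\mathsf T}v\big)\ge0$.
\end{Lemma}

\begin{proof}
Let $(e_i,x_i)$ be a resolution of $v$, and put $y:=l_v^{\mathsf T}v$. For every $y'\in V$,
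\[
(y,y')=u\big(v\bullet(v\bullet y')\big)=\sum_ix_i^2\,e_i(y').
\]
With $y'=l_vv=l_v^2\one$, this gives $(y,l_vv)=\sum_ix_i^4e_i(\one)$. Now take $y'=y$. The bilinear forms $e_i(\cdot\bullet\cdot)$ are positive semidefinite, so two applications of the Cauchy--Schwarz inequality give
\[
\|y\|^2=\sum_ix_i^2\,e_i(\one\bullet y)\le\sum_ix_i^2\sqrt{e_i(\one)\,e_i(y\bullet y)}
\le\bigg(\sum_ix_i^4e_i(\one)\bigg)^{1/2}\|y\| .
\]
Hence $\|y\|^2\le(y,l_vv)$.
\end{proof}

\begin{Proposition}\label{prop:tracial}
Suppose that $\tr l_v=n\,u(v)$ for all $v$. Then $(V,\bullet)$ is a formally real Jordan algebra whose cone of squares is $C$.
\end{Proposition}

\begin{proof}
We first show that all $l_v$ are self-adjoint. Choose an orthonormal basis $(\varepsilon_i)$ with $\varepsilon_1=\one$, and put
\[
t_{ijk}:=(\varepsilon_i\bullet\varepsilon_j,\varepsilon_k),\qquad s_{ijk}:=\tfrac12(t_{ikj}+t_{jki}).
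\]
Both tensors are symmetric in $i$, $j$. The $k$-th components of $l_vv$ and $l_v^{\mathsf T}v$ are $\sum_{i,j}t_{ijk}v_iv_j$ and $\sum_{i,j}s_{ijk}v_iv_j$, respectively. For a standard Gaussian vector $v$ and symmetric matrices $X$, $Y$, we have $\mathbb E\big[(Xv,v)(Yv,v)\big]=\tr X\tr Y+2\tr XY$. Thus,
\begin{equation}\label{eq:mean}
\mathbb E\,h=\sum_k\bigg(\sum_is_{iik}\bigg)\bigg(\sum_j(t_{jjk}-s_{jjk})\bigg)+2\sum_{i,j,k}s_{ijk}(t_{ijk}-s_{ijk}).
\end{equation}
The first term vanishes, because
\[
\sum_is_{iik}=\tr l_{\varepsilon_k}=n\,u(\varepsilon_k)=n\,\delta_{1k},\qquad
\sum_jt_{jj1}=\sum_ju(\varepsilon_j\bullet\varepsilon_j)=n .
\]
For the second term, write $t=t^0+t^1$, where $t^0=\frac13(t+2s)$ is the total symmetrization of $t$. Then $t^1$ is orthogonal to $t^0$, while $s=t^0-\frac12t^1$ and $t-s=\frac32t^1$. Equation \eqref{eq:mean} becomes
\[
\mathbb E\,h=-\frac32\sum_{i,j,k}\big(t^1_{ijk}\big)^2 .
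\]
By Lemma~\ref{lem:quartic}, this forces $t^1=0$. So $t$ is totally symmetric, and all $l_v$ are self-adjoint.

Next, let $(e_i,x_i)$ be a resolution of $v$, and write $e_i=(c_i,\cdot)$. Then $\sum_ic_i=\one$ and $l_vc_i=x_ic_i$, whence $v=\sum_ix_ic_i$. As the $x_i$ are distinct, the $c_i$ are orthogonal, and so $(c_j,\one)=\|c_j\|^2$. Fix $j$ and put $y_i:=c_j-\delta_{ij}\one$. Then
\[
\sum_ie_i(y_i\bullet y_i)=u(c_j\bullet c_j)-2e_j(c_j)+e_j(\one)=\|c_j\|^2-2\|c_j\|^2+\|c_j\|^2=0 .
\]
Each summand is non-negative, so $y_i$ lies in the kernel of $e_i(\cdot\bullet\cdot)$. By self-adjointness this means $y_i\bullet c_i=0$, that is,
\[
c_i\bullet c_j=\delta_{ij}c_i .
\]
Thus every $v$ is a linear combination of orthogonal idempotents.

In particular, $v^2\bullet v^2=v\bullet v^3$ for all $v$, where $v^2:=v\bullet v$ and $v^3:=v\bullet v^2$. Differentiating this identity gives
\[
4\,l_{v^2}l_v=l_{v^3}+l_vl_{v^2}+2l_v^3 .
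\]
Subtracting the adjoint equation, we get $5[l_{v^2},l_v]=0$. Hence $(V,\bullet)$ is a formally real Jordan algebra.

Finally, squares lie in $C$ by (A1). Conversely, if $v\in C$, then $x_i\|c_i\|^2=e_i(v)\ge0$, so that $v$ is the square of $\sum_i\sqrt{x_i}\,c_i$.
\end{proof}

\begin{Theorem}\label{thm:rigidity}
If $\bullet$ is adapted to $(C,u)$, then some isotope $\bullet_b$ is a formally real Jordan product whose cone of squares is $C$. In particular, $C$ is symmetric.
\end{Theorem}

\begin{proof}
Choose $b$ as in Proposition~\ref{prop:isotope}. The trace condition implies that $R(b)$ equals $1$ on the identity of $\bullet_b$. So Proposition~\ref{prop:tracial} applies to the product $\bullet_b$, which is adapted to $(C,R(b))$.
\end{proof}

\subsection{State spaces with Riemannian Fisher information}

We first compute the two metrics on a Jordan state space. For complex matrices, the result is that of \cite{BC,Mat05}.

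\begin{Proposition}\label{prop:direct}
Let $C$ be symmetric and $\xi\in\Int C$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Give $V^\star$ a formally real Jordan product with cone of squares $C^\star$ and identity $u$. Then each $v\in V$ is of the form $l_a^\ast\xi$ for a unique $a\in V^\star$, and
\[
\gmin_\xi(v)=\xi\big(a^2\big)=\Gcal_\xi(v,v).
\]
\item[$(2)$] Give $V$ a formally real Jordan product with cone of squares $C$. Then
\[
\gmax_\xi(v)=u\Big(U_{\xi^{1/2}}\big(\big(U_{\xi^{1/2}}^{-1}v\big)^2\big)\Big).
\]
\end{enumerate}
In particular, both are smooth Riemannian metrics.
\end{Proposition}

\begin{proof}
(1) The map $a\mapsto l_a^\ast\xi$ is bijective, since $\xi\big(a^2\big)>0$ for $a\neq0$. Let $v=l_a^\ast\xi$ and $w:=U_a^\ast\xi$. For all real $x$,
\[
w-2xv+x^2\xi=U_{a-xu}^\ast\xi\in C .
\]
So $w$ is a majorant of $(\xi,v)$, and $\gmin_\xi(v)\le u(w)=\xi\big(a^2\big)$. The spectral decomposition $a=\sum_i\lambda_ic_i$ provides a measurement $(c_i)$ with $v(c_i)=\lambda_i\xi(c_i)$, which attains this bound.

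(2) By (1), the form dual to $F_C(\xi,u;\cdot)$ is $a\mapsto\xi\big(a^2\big)$. Interchange the two cones and use Lemma~\ref{lem:legendre}. It follows that $\gmax_\xi(v)$ is the value of $u$ on the square of $v$, taken in a Jordan product with cone of squares $C$ and identity $\xi$. Transporting the given product by $U_{\xi^{1/2}}$ yields such a product.
\end{proof}

\begin{Theorem}\label{thm:main}
Conditions $(1)$--$(4)$ of Theorem~A are equivalent, and they imply $\gmin=\Gcal$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:direct}, condition (1) implies (2), (3) and $\gmin=\Gcal$. Each of (2) and (3) implies (4).

Assume (4). The set of $\xi\in\Int C$ at which $\gmin_\xi$ is quadratic is relatively closed by Lemma~\ref{lem:duality}(1). By Lemma~\ref{lem:legendre}, so is the corresponding set for $\gmax$. Equation \eqref{eq:shift} shows that one of these two sets has positive measure in $V$.

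In the first case, Proposition~\ref{prop:analytic}$(b)$ provides an adapted product on $V$, and $C$ is symmetric by Theorem~\ref{thm:rigidity}. In the second case, $F_{C^\star}(u,\xi;\cdot)$ is quadratic for all $\xi$ in a set of positive measure. Then Proposition~\ref{prop:analytic}$(a)$ and Theorem~\ref{thm:rigidity}, applied to the cone $C^\star$, show that $C^\star$ is symmetric. In either case, (1) follows.
\end{proof}

\begin{Remark}\label{rem:variance}\quad
\begin{enumerate}\itemsep=0pt
\item[(1)] The metric $\gmin$ depends only on the available measurements. Suppose that these are all the decompositions of $u$ in a given proper cone, but that only a full-dimensional subset of the corresponding states can be prepared. If $\gmin$ is Riemannian on that subset, then condition (4) holds, and the cone is still symmetric.
\item[(2)] For $\xi\in K$, the number $F_{C^\star}(u,\xi;a)-a(\xi)^2$ is the largest variance of the affine function $a$ under finitely supported probability measures on $K$ with barycentre $\xi$. So $K$ is a Jordan state space iff this maximal variance is a quadratic form in $a$ for a set of $\xi$ of positive measure. For density matrices, its quadratic dependence on $a$ is expressed by the formula of T\'oth--Petz and Yu for the convex roof of the variance \cite{TP,Yu}.
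\end{enumerate}
\end{Remark}

\subsection{Composite systems}

A {\em locally tomographic composite of $K$ with itself} is the base $K_2=\{\eta\in C_2\mid(u\otimes u)(\eta)=1\}$ of a closed convex cone $C_2\subset V\otimes V$ such that
\[
\xi\otimes\xi'\in C_2\quad\text{for }\xi,\xi'\in C,\qquad e\otimes e'\in C_2^\star\quad\text{for }e,e'\in C^\star .
\]
Such a cone is proper, and tensor products of interior points are interior points of $C_2$ and $C_2^\star$, respectively. Once Jordan structures are available, the complex case is singled out by comparing ranks and dimensions. This argument is known \cite{BUW,Niestegge,SSC,vdW}, and we include it for completeness.

\begin{Corollary}\label{cor:complex}
$K$ is affinely isomorphic to the state space of a finite-dimensional complex $C^*$-algebra iff it has a locally tomographic composite with itself on which $\gmin$ is Riemannian.
\end{Corollary}

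\begin{proof}
For a $C^*$-algebra, take the state space of its tensor square. Conversely, let $\gmin$ be Riemannian on $K_2$, and fix an interior state $\xi'\in K$. The map $\xi\mapsto\xi\otimes\xi'$ has the left inverse $\mathrm{id}\otimes u$. By monotonicity it is an isometry for $\gmin$, so $\gmin$ is Riemannian on $K$. By Theorem~\ref{thm:main}, $K$ and $K_2$ are the state spaces of formally real Jordan algebras $\Jcal$ and $\Jcal_2$.

Let $z$ be the identity of a simple ideal of $\Jcal$. The face of $K_2$ on which $z\otimes z$ equals $1$ is a locally tomographic composite of the state space of this ideal with itself. It is a Jordan state space by Proposition~\ref{prop:facts}(3). We may therefore assume that $\Jcal$ is simple, of rank $r\ge2$.

Let $c$, $c'$ be primitive idempotents of $\Jcal$, and suppose that $0\le f\le c\otimes c'$ in $\Jcal_2$. Contracting $f$ with a state in the second factor gives a multiple of $c$, and contracting in the first factor gives a multiple of $c'$. Hence $f\in\R\,c\otimes c'$, and $c\otimes c'$ spans an extreme ray. As its maximum on $K_2$ is $1$, it is a primitive idempotent. These elements form a connected spanning set, so $\Jcal_2$ is simple. Its identity is a sum of $r^2$ of them, so it has rank $r^2\geq4$.

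Let $d$ and $d_2\in\{1,2,4\}$ be the integers attached to $\Jcal$ and $\Jcal_2$ by Proposition~\ref{prop:facts}(5). The equation $\dim\Jcal_2=(\dim\Jcal)^2$ reads
\[
d_2=\frac{d\,\big(4+d(r-1)\big)}{2(r+1)} .
\]
The right-hand side is less than $1$ for $d=1$ and greater than $4$ for $d\ge4$. For $d=3$ we have $r=2$, and it equals $7/2$. Thus $d=2$ and $\Jcal\cong M_r^{\rm sa}(\C)$.
\end{proof}

\subsection{Examples}\label{sec:examples}

{\bf 1.\ Density matrices.}
Let $C$ be the cone of positive semidefinite matrices in $M_m^{\rm sa}(\C)$, with $u=\operatorname{Tr}$. At a faithful state $\xi$, write $v=\frac12(a\xi+\xi a)$. By the proof of Proposition~\ref{prop:direct} and Lemma~\ref{lem:product}, the formula $v\bullet v=a\xi a$ defines an adapted product with identity $\xi$.

Take $m=2$, $\xi=\operatorname{diag}(p,1-p)$ with $p\neq\frac12$, and let $a$ be the first Pauli matrix. Then $v\bullet v=\operatorname{diag}(1-p,p)$ is not in the span of $\xi$ and $v$, as it would be in a Jordan algebra of rank two. So the passage to an isotope in Theorem~B cannot be omitted. For $b$ equal to the unit matrix, we have $l_bv=a$ and $y\bullet_by=y\xi y$, which is a Jordan product.

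\medskip\noindent
{\bf 2.\ The square.}
Let $K=[-1,1]^2$, with coordinates $(s,t)$. This is the space of binary classical channels, cf.~\cite{Mat10a}. Refining a measurement does not decrease its Fisher information. A measurement made of elements of the extreme rays of $C^\star$ amounts to a random choice between $\frac12(1\pm s)$ and $\frac12(1\pm t)$. Hence
\[
\gmin_{(s,t)}(v)=\max\left\{\frac{v_1^2}{1-s^2},\ \frac{v_2^2}{1-t^2}\right\},
\]
which is not quadratic at any state.

\medskip\noindent
{\bf 3.\ One state is not enough.}
In polar coordinates on $\R^2$, let $k(x):=\epsilon|x|\cos3\theta$ and
\[
K:=\big\{x\in\R^2\mid |x|^2\le1+k(x)\big\}.
\]
For small $\epsilon>0$, this is a smooth convex body that has threefold rotational symmetry and is not a disc. It is thus neither a triangle nor an ellipse, so it is not a Jordan state space. We claim that, for every unit vector $a$, the maximal variance of $a\cdot x$ with barycentre $0$ equals $1$.

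Since $k$ is odd, the chord through $0$ in the direction $a$ is divided by $0$ into two segments whose lengths have product $1$. Its endpoints therefore realize the variance $1$. For the upper bound, note that $k(x)-\nabla k(a)\cdot x$ vanishes together with its gradient at $\pm a$. Its absolute value is thus at most $M\epsilon|x|\sin^2\alpha$, where $\alpha$ is the angle between $x$ and $a$, and $M$ is an absolute constant. For small $\epsilon$ and $x\in\partial K$, we obtain
\[
(a\cdot x)^2=1+k(x)-|x|^2\sin^2\alpha\le1+\nabla k(a)\cdot x .
\]
By convexity this holds on all of $K$, and taking expectations proves the claim.

By Remark~\ref{rem:variance}(2) and Lemma~\ref{lem:legendre}, $\gmax$ is quadratic at the state $0$. Interchanging the two cones gives a non-Jordan state space on which $\gmin$ is quadratic at some state.

\section{Discussion}\label{sec:discussion}

The construction of \cite{CJS} leads from a Jordan product to a metric. Theorem~A goes in the opposite direction: the metric is defined by statistics alone, and a Jordan product exists exactly when that metric is Riemannian. Neither the action of the structure group nor the linear dependence of the inverse metric on $\xi$, which is built into equation \eqref{eq:CJS}, has to be assumed. In terms of estimation theory, a single information matrix gives the optimal Cram\'er--Rao bounds for all one-parameter families through each state only on Jordan state spaces.

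There are many other characterizations of these spaces. The Koecher--Vinberg theorem \cite{FK} assumes homogeneity and self-duality, and self-duality can be replaced by transitivity on pure states \cite{BUW}. Alfsen and Shultz \cite{AS} impose conditions on faces, and Barnum and Hilgert \cite{BH} combine spectrality with strong symmetry. Walsh \cite{Walsh} and Roelands and Tiersma \cite{RT} start from an order-reversing bijection of the open cone. Nakahira \cite{Nakahira} derives homogeneity from purification in a theory with composite systems. All of these hypotheses provide symmetries or control over the boundary, whereas condition (4) of Theorem~A is the parallelogram law on an arbitrarily small set of interior states of positive measure. Goyal \cite{Goyal} also derives the quantum formalism from the information metric, but with further postulates such as complementarity and gauge invariance.

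Closer to our work are two entropic results. Harremo\"es \cite{Harremoes} showed that a state space of rank two with a monotone Bregman divergence is a ball. Arai, Ono and Umekawa \cite{AOU} recently characterized Jordan state spaces by means of an entropy defined through a distinguished class of sharp measurements. They assume that there is a state at which all these measurements are uniformly distributed, and that the entropy has a third-order expansion there. The second-order part of their assumption is a quadraticity condition for a restricted Fisher information at that state, and they also obtain the complex case from a self-composite. In our setting, no uniform state and no class of sharp measurements is given. Their counterparts are constructed in Propositions~\ref{prop:isotope} and~\ref{prop:tracial}, starting from a generic state.

Several of our tools have familiar origins. Lemma~\ref{lem:duality} plays the role that minimization over purifications plays for the quantum Fisher information \cite{FI}. Isotopes of non-associative algebras go back to Albert \cite{Albert}, and the form used here is often called Kaplansky's trick. The use of $p-sq$ in Lemma~\ref{lem:move} is a standard device in the theory of interlacing polynomials, cf.~\cite{KPV}. The determinant maximization is in the spirit of John's ellipsoid, and the passage from power-associativity to the Jordan identity is classical \cite{JvNW}.

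Two questions are left open. First, Theorem~A concerns the two extremal metrics. We do not know whether a non-Jordan state space can carry a monotone Riemannian metric lying between them. Second, our proof uses determinants and traces, and so it is confined to finite dimensions. It is natural to ask whether the parallelogram law for $\gmin$ at all states characterizes the normal state spaces of JBW-algebras.

\end{document}
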